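\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{pblm}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Hl}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

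\begin{document}

\title[The normal sheaf of a degeneracy locus]{On the Harder--Narasimhan filtration of the normal sheaf of determinantal, symmetric and Pfaffian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^n$ be defined by the maximal minors of a general homogeneous matrix, by the minors of a given size of a general symmetric matrix, or by the Pfaffians of a given size of a general skew-symmetric matrix. The entries may have different degrees. Under explicit lower bounds on the degrees, and in every positive dimension and every codimension, we (1) compute the Harder--Narasimhan filtration of the normal sheaf $\cN_X$, (2) show that $\cN_X$ is $\mu$-semistable if and only if one explicit inequality holds, and (3) show that, for maximal minors and $\dim X\ge2$, it is $\mu$-stable if and only if that inequality is strict.
\end{abstract}

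\maketitle
\tableofcontents

\section{Introduction}

This paper determines when the normal sheaf of a general degeneracy locus is $\mu$-semistable, and what destabilizes it when it is not. For a complete intersection $X\subset\PP^n$ the answer is visible: $\cN_X=\bigoplus\cO_X(d_i)$, and the Harder--Narasimhan filtration of $\cN_X^*$ is obtained by sorting the equations by degree. On any variety, equations of sufficiently small degree destabilize the conormal sheaf in the same way. The difficulty is to prove that nothing else does.

Kleppe and Mir\'o-Roig asked whether the normal sheaf of a standard determinantal scheme is $\mu$-(semi)stable (\cite{KM}; Problem 1.1(4)). For smooth schemes defined by a matrix of \emph{linear} forms they proved that a twist of $\cN_X$ is an Ulrich bundle, so that $\cN_X$ is $\mu$-semistable. Benedetti and Tanturri carried this approach further for linear degeneracy loci \cite{BT}. Earlier, Ellia had proved semistability for determinantal curves in $\PP^3$ whose entries are all linear or all quadratic (\cite{El1}, \cite{El2}). In another direction, degeneration methods give the stability of the normal bundle of most general Brill--Noether curves in $\PP^3$ and $\PP^4$ (\cite{CLV}, \cite{CJL}; see \cite{CLV2} for a survey). These results do not cover matrices whose entries have arbitrary degrees, where $\cN_X$ is often unstable. We address the following form of the question.

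\begin{pblm}\label{pb}
Let $X\subset\PP^n$ be a degeneracy locus of a general homogeneous matrix with prescribed degrees.
\begin{itemize}
\item[(1)] For which degrees is $\cN_X$ $\mu$-(semi)stable?
\item[(2)] What is the Harder--Narasimhan filtration of $\cN_X$?
\end{itemize}
\end{pblm}

Our main result concerns the maximal minors of a general $t\times(t+c-1)$ matrix with entries of degree $a_j-b_i>0$. Assume that the $(t-1)\times(t-1)$ minors have degree at least $8c^5$ and, if $c\ge5$, that no entry is linear. Then every term of the Harder--Narasimhan filtration of $\cN_X^*$ is, up to saturation, generated by the equations of $X$ of degree at most some integer. Moreover, $\cN_X$ is $\mu$-semistable if and only if
\[
\frac{\sigma_{c+1}}{\sigma_c}+c\max_j a_j\ \le\ \sum_j a_j-\sum_i b_i,
\qquad\text{where}\quad
\sum_j\sigma_jz^j=\frac{\prod_j(1+a_jz)}{\prod_i(1+b_iz)}.
\]
If $\dim X\ge2$, it is $\mu$-stable if and only if the inequality is strict (cf.\ Theorem \ref{main}). For symmetric and skew-symmetric matrices of any rank we find the filtration and the semistability criterion under a much weaker bound (cf.\ Theorem \ref{sym}). This includes general arithmetically Gorenstein varieties of codimension 3 (cf.\ Corollary \ref{gor}).

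We do not solve Problem \ref{pb} completely. The small degrees excluded by our hypotheses remain open, as do matrices of codimension $c\ge5$ that mix linear and non-linear entries. For curves, and for symmetric and skew-symmetric matrices, we decide semistability but not stability.

The proof starts from the method of Grauert and M\"ulich, in the form given to it by Flenner \cite{Fl}: one differentiates the Harder--Narasimhan filtration as the matrix varies. By itself this only controls the filtration up to an error term. We show that the error is zero. A nonzero derivative would produce a linear system of small degree on $X$. We prove that this system has to be cut out by hypersurfaces, so the derivative gives a map on $\PP^n$, where semistability forces it to vanish.

The paper is organized as follows. Section 2 collects the facts we need on degeneracy loci and syzygy bundles. Section 3 reduces Problem \ref{pb} to the non-existence of certain quotients of syzygy bundles (cf.\ Proposition \ref{descent}). Section 4 treats symmetric and skew-symmetric matrices, where the relevant Picard group has rank one. For maximal minors it has rank two, and Section 5 contains the necessary study of linear systems of small degree. In Section 6 we prove the main theorem. We also show there that no generality and no bound is needed for semistability when all entries have the same degree (cf.\ Proposition \ref{equal}).

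\vskip 2mm
\noindent\underline{Notation.} We work over $\mathbb C$, with $R=\mathbb C[x_0,\dots,x_n]$ and $H$ the hyperplane class. ACM stands for arithmetically Cohen--Macaulay. A \emph{general} (resp.\ \emph{very general}) object lies outside a finite (resp.\ countable) union of proper closed subsets of its parameter space. On a normal variety $X\subset\PP^n$ we normalize slopes so that $\mu(\cO_X(1))=1$. The \emph{slope sequence} of a torsion-free sheaf lists the slopes of its Harder--Narasimhan factors, each repeated as many times as the rank of the factor.

\section{Preliminaries}

\subsection{Degeneracy loci}
Fix integers $r\ge1$ and $k\ge2$, and let
\[
F=\bigoplus_{j=1}^{r+k}\cO_{\PP^n}(-a_j),\qquad a_1\le\dots\le a_{r+k}.
\]
We consider three bundles $\cV$ of matrices whose columns are indexed by the summands of $F$, and we attach an integer $c$ to each of them.
\begin{itemize}
\item[(D)] $\cV=\mathcal Hom(F,G)$, where $G=\bigoplus_{i=1}^t\cO_{\PP^n}(-b_i)$ and $t=r+1$; here $c=k$.
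\item[(S)] $\cV=(S_2F^*)(-e)$ for an integer $e$; here $c=\binom{k+1}2$.
\item[(P)] $\cV=(\wedge^2F^*)(-e)$, with $r$ even and $k\ge3$; here $c=\binom k2$.
\end{itemize}
We always assume that $n>c$ and that all entries have positive degree, that is, $\cV=\bigoplus_\nu\cO_{\PP^n}(d_\nu)$ with $d_\nu\ge1$.

Set $W=\Hl^0(\cV)$. For $\varphi\in W$, let $X=X_\varphi$ be the scheme where $\varphi$ has rank at most $r$. It is defined by the minors of size $r+1$ in cases (D) and (S), and by the Pfaffians of size $r+2$ in case (P). The corresponding generic ideals are perfect of codimension $c$ (\cite{BV}, \cite{Ku}, \cite{KL}). Hence, for general $\varphi$, the scheme $X$ is a normal ACM variety of codimension $c$ whose homogeneous ideal is generated by these equations. The rank of $\varphi$ is exactly $r$ outside a subset of codimension at least 3 in $X$, and $X$ is smooth there. In particular, $X$ is smooth if $\dim X\le2$.

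Let $\Sigma$ be the locus of matrices of rank exactly $r$ in the total space of $\cV$. It carries a kernel bundle $\cK\subset F$ of rank $k$ and, in case (D), a cokernel line bundle $\cM$, whose class we denote by $M$. We use the same letters for their pull-backs. Where $\varphi$ has rank $r$, we have in the three cases
\begin{equation}\label{normal}
\cN_X\cong\cK^*\otimes\cM,\qquad \cN_X\cong(S_2\cK^*)(-e),\qquad \cN_X\cong(\wedge^2\cK^*)(-e).
\end{equation}

Let $F_i$ be the sum of the first $i$ summands of $F$. The \emph{column filtration} of $\cK$ is
\[
\cK_j:=\ker(\cK\longrightarrow F/F_{r+j}),\qquad 0\le j\le k.
\]
The sheaf $\cK_j$ is saturated of rank $j$. Taking kernels exhibits $\Sigma$ as an open subset of a vector bundle over the Grassmann bundle $Gr(k,F)$. The map $\cK\to F/F_{r+1}$ fails to be surjective only over a Schubert variety of codimension 2. Therefore, on a general $X$,
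\begin{equation}\label{columns}
\mu(\cK_j/\cK_{j-1})=-a_{r+j}\qquad\text{for }2\le j\le k.
\end{equation}

Finally, consider the universal family and its two projections,
\[
\cX=\{(P,\varphi)\in\PP^n\times W:\varphi(P)\in\Sigma\},\qquad p:\cX\to W,\qquad q:\cX\to\Sigma .
\]
Let $\cS_d=\ker(R_d\otimes\cO_{\PP^n}\to\cO_{\PP^n}(d))$ be the syzygy bundle. The map $q$ is a torsor under the vector bundle $\bigoplus_\nu\cS_{d_\nu}$. So $\cX$ is smooth and irreducible, every line bundle on $\cX$ comes from $\Sigma$, and the relative tangent bundle is
\begin{equation}\label{tangent}
T_q\cong\bigoplus_\nu\cS_{d_\nu}.
\end{equation}

\subsection{Semistable sheaves and syzygy bundles}
We use the following standard facts, for which we refer to \cite{HL}; Chapters 1--3. Both $\mu$-semistability and $\mu$-stability are open in smooth projective families, and Harder--Narasimhan filtrations commute with field extensions. Modulo torsion, tensor products, symmetric powers and exterior powers of $\mu$-semistable sheaves are $\mu$-semistable. A sheaf whose restriction to a general linear section of positive dimension is $\mu$-(semi)stable is itself $\mu$-(semi)stable.

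We also need Flenner's theorem that $\cS_d$ is $\mu$-semistable on $\PP^n$ (cf.\ \cite{Fl}). Its slope is $-1/\kappa_d$, where
\[
\kappa_d:=\frac1d\left(\binom{n+d}n-1\right).
\]
Since $\binom{n+d}n$ is convex in $d$, the numbers $\kappa_d$ are non-decreasing. Thus
\begin{equation}\label{kappa}
\kappa_d\ge n\ \text{ for }d\ge1,\qquad \kappa_d\ge n(n+3)/4\ \text{ for }d\ge2 .
\end{equation}

\begin{lemma}\label{lift}
Let $X\subset\PP^n$ be an ACM variety of positive dimension and let $1\le s<\kappa_d$. If $X$ lies on no hypersurface of degree $\le s$, then
\[
\Hom\bigl(\cS_d^{\otimes s}|_X,\cO_X(y)\bigr)=0\qquad\text{for all }y<0 .
\]
\end{lemma}

\begin{proof}
It is enough to treat $y=-1$. The ideal $(x_0,\dots,x_n)^d$ has a linear resolution, so $\cS_d(1)$ is the cokernel of a map $\cO_{\PP^n}(-1)^{\oplus}\to\cO_{\PP^n}^{\oplus}$. The same then holds for $\cS_d(1)^{\otimes s}$. A map from this bundle to $\cO_X(s-1)$ is thus a tuple of elements of $\Hl^0(\cO_X(s-1))$ satisfying certain equations in $\Hl^0(\cO_X(s))$. By hypothesis these two spaces are $R_{s-1}$ and $R_s$. Hence every map $\cS_d^{\otimes s}|_X\to\cO_X(-1)$ lifts to a map $\cS_d^{\otimes s}\to\cO_{\PP^n}(-1)$. The lift is zero, because its source is $\mu$-semistable of slope $-s/\kappa_d>-1$.
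\end{proof}

\section{The Harder--Narasimhan filtration of the kernel bundle}

By \eqref{normal}, Problem \ref{pb} is a question about $\cK$. In this section we give a condition under which the Harder--Narasimhan filtration of $\cK$ is part of the column filtration. When $\dim X\le2$, we let $H'$ denote either $H$ or, in case (D), an ample class $H+\epsilon M$ with $\epsilon\in\mathbb Q$.

\begin{defn}
Assume $\dim X\le2$. A \emph{bad quotient} is a torsion-free quotient $\cQ$ of the pull-back to $\cX$ of some $\cS_{d_\nu}$, such that $1\le\rk\cQ\le k^2/4$ and $\cQ$ has negative $H'$-degree on the general fibre of $p$.
\end{defn}

\begin{proposition}\label{descent}
Assume that $\dim X\le2$ and that there are no bad quotients. Then, for general $X$, every proper nonzero term of the Harder--Narasimhan filtration of $\cK|_X$ with respect to $H'$ is equal to $\cK_j|_X$ for some $j$ with $a_{r+j}<a_{r+j+1}$.
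\end{proposition}

\begin{proof}
Take the Harder--Narasimhan filtration on the generic fibre of $p$ and extend it to a filtration of $q^*\cK$ by saturated subsheaves. It restricts to the Harder--Narasimhan filtration on general fibres. Let $\cF$ be one of its terms, of rank $j$ with $0<j<k$.

A bundle pulled back by $q$ has a canonical connection along the fibres of $q$. Consider the second fundamental form of $\cF$ for this connection,
\[
\psi:T_q\longrightarrow\mathcal Hom(\cF,q^*\cK/\cF).
\]
The target is torsion-free of rank $j(k-j)\le k^2/4$. On a general fibre of $p$ its maximal slope is $\mu_{\max}(\cK/\cF)-\mu_{\min}(\cF)<0$. So the image of any summand in \eqref{tangent} is either zero or a bad quotient, and hence $\psi=0$.

Where $\cF$ is a subbundle, $\psi$ is the derivative along the fibres of $q$ of the classifying map to $Gr(j,\cK)$. These fibres are irreducible, so the classifying map is constant on them. It follows that $\cF=q^*\cF_0$ for a saturated subsheaf $\cF_0\subset\cK$ on $\Sigma$.

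The group $\Aut(F)$ acts compatibly on $W$, $\Sigma$, $\cX$ and $\cK$. By uniqueness of the Harder--Narasimhan filtration it preserves $\cF$, and therefore $\cF_0$. Let $z\in\Sigma$ be a general point, lying over $P\in\PP^n$. For the fibres at $z$ we have
\[
F_{r+i}(P)=F_r(P)\oplus\cK_i(z)\qquad\text{for }0\le i\le k .
\]
Let $g$ be an automorphism of $\cK(z)$ preserving the flag $\cK_\bullet(z)$. Then $1\oplus g$ preserves the flag $F_\bullet(P)$. Since $a_1\le\dots\le a_{r+k}$, it is the value at $P$ of an automorphism of $F$. This automorphism fixes $z$, because it induces the identity on $F(P)/\cK(z)$. Thus $\cF_0(z)$ is preserved by every such $g$, which forces $\cF_0(z)=\cK_j(z)$. Hence $\cF_0=\cK_j$.

If $a_{r+j}=a_{r+j+1}$, interchanging the two corresponding summands is an automorphism of $F$ that does not preserve $\cK_j$. Therefore $a_{r+j}<a_{r+j+1}$.
\end{proof}

\begin{defn}\label{lambda}
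Let $w=(w_1,\dots,w_k)$ be real numbers with $w_2\le\dots\le w_k$. Let $h$ be the largest index at which $(w_1+\dots+w_h)/h$ is minimal. We define the non-decreasing sequence $\lambda(w)=(\lambda_1,\dots,\lambda_k)$ by
\[
\lambda_1=\dots=\lambda_h=\frac{w_1+\dots+w_h}h,\qquad \lambda_j=w_j\ \text{ for }j>h .
\]
\end{defn}

This operation commutes with adding a constant to all the $w_j$. For $1\le j<k$, the mean of $w_{j+1},\dots,w_k$ is at most $w_k$, with equality for $j=k-1$. Consequently,
\begin{equation}\label{constant}
\lambda(w)\text{ is constant}\iff kw_k\le w_1+\dots+w_k .
\end{equation}

\begin{corollary}\label{HN}
Fix the degrees, and assume that there are no bad quotients when $n=c+1$. Then, for every $n>c$ and general $X\subset\PP^n$, the conclusion of Proposition \ref{descent} holds with respect to $H$. The slope sequence of $\cK^*$ is $\lambda(w)$, where $w_j=-\mu(\cK_j/\cK_{j-1})$.
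\end{corollary}

\begin{proof}
A general curve section of $X$ is a general degeneracy locus of the same type in $\PP^{c+1}$. By Proposition \ref{descent}, its Harder--Narasimhan filtration consists of some of the $\cK_j$. The same $\cK_j$ give a filtration on $X$ whose factors have the same slopes and are $\mu$-semistable. This proves the first assertion.

The Harder--Narasimhan polygon lies on or above all the points $(j,j\mu(\cK_j))$, and its vertices are among them. So it is their least concave majorant. By \eqref{columns} we have $w_2\le\dots\le w_k$, and the slopes of this majorant are $-\lambda_1,\dots,-\lambda_k$.
\end{proof}

\section{The $\mu$-semistability of the normal sheaf of a symmetric or Pfaffian variety}

In cases (S) and (P) we set $\alpha_j=a_j-e/2$, so that the $(i,j)$ entry of the matrix has degree $\alpha_i+\alpha_j$.

\begin{theorem}\label{sym}
Let $X\subset\PP^n$ be general of type {\rm(S)} (resp.\ {\rm(P)}). Assume that $X$ lies on no hypersurface of degree $\le k^2/2$ (resp.\ $\le k^2/4$). Set
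\[
(\lambda_1,\dots,\lambda_k)=\lambda(\alpha_1+\dots+\alpha_{r+1},\ \alpha_{r+2},\ \dots,\ \alpha_{r+k}).
\]
Then the Harder--Narasimhan filtration of $\cK$ is part of the column filtration, and the slope sequence of $\cN_X$ consists of the numbers $\lambda_i+\lambda_j$ with $i\le j$ (resp.\ $i<j$). In particular, $\cN_X$ is $\mu$-semistable if and only if
\[
k\,\alpha_{r+k}\le\alpha_1+\dots+\alpha_{r+k}.
\]
\end{theorem}

\begin{proof}
The hypothesis passes to curve sections because $X$ is ACM. So we first take $n=c+1$ and show that there are no bad quotients.

By the description of $\Sigma$ in Section 2.1, the group $\Pic(\cX)$ is generated by $\cO(1)$ and $\det(F/\cK)$. The tautological form on $F/\cK$, with values in $\cO(-e)$, is nondegenerate. Its determinant gives $\det(F/\cK)^{\otimes2}\cong\cO(-re)$. In case (P) its Pfaffian gives $\det(F/\cK)\cong\cO(-re/2)$. Put $\iota=2$ in case (S) and $\iota=1$ in case (P). Then the $\iota$-th power of every line bundle on $\cX$ has the form $\cO(y)$.

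Let $\cQ$ be a bad quotient of $\cS_d$ and set $s=\iota\rk\cQ$. On a general fibre we get a surjection
\[
\cS_d^{\otimes s}|_X\longrightarrow(\det\cQ)^{\otimes\iota}|_X\cong\cO_X(y),\qquad y<0 .
\]
But $s\le\iota k^2/4\le c<n\le\kappa_d$, so this contradicts Lemma \ref{lift}.

Thus Corollary \ref{HN} applies. From $\mu(\det(F/\cK))=-re/2$ and \eqref{columns} we get
\[
w_1=\alpha_1+\dots+\alpha_{r+1}+e/2,\qquad w_j=\alpha_{r+j}+e/2\ \text{ for }j\ge2 .
\]
So $\cK^*$ has slope sequence $(\lambda_j+e/2)_j$. Its Harder--Narasimhan filtration induces filtrations of $S_2\cK^*$ and $\wedge^2\cK^*$ with $\mu$-semistable factors, and \eqref{normal} gives the slope sequence of $\cN_X$. This sequence is constant if and only if $\lambda$ is constant; recall that $k\ge3$ in case (P). We conclude by \eqref{constant}.
\end{proof}

By \cite{BE}, every arithmetically Gorenstein subscheme of codimension 3 is defined by the submaximal Pfaffians of a skew-symmetric matrix $\varphi$, and has a resolution
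\[
0\to R(-f)\to\bigoplus_iR(n_i-f)\xrightarrow{\ \varphi\ }\bigoplus_iR(-n_i)\to I(X)\to0,\qquad n_1\le n_2\le\cdots .
\]

\begin{corollary}\label{gor}
Let $X$ be an arithmetically Gorenstein variety of codimension 3 and positive dimension, defined by a general matrix $\varphi$ as above with entries of positive degree. If $n_1\ge3$, then the slope sequence of $\cN_X$ is
\[
\begin{cases}
(f/3,\ f/3,\ f/3)&\text{if } f\le3n_1,\\
(n_1,\ (f-n_1)/2,\ (f-n_1)/2)&\text{if } 3n_1<f\le n_1+2n_2,\\
(n_1,\ n_2,\ f-n_1-n_2)&\text{if } n_1+2n_2<f .
\end{cases}
\]
\end{corollary}

\begin{proof}
This is clear for complete intersections. Otherwise we are in case (P) with $k=3$. The $\alpha_j$ are the numbers $f/2-n_i$ and their sum is $f/2$. By Theorem \ref{sym} the slopes are the numbers $f/2-\lambda_j$, where $\lambda=\lambda(n_1+n_2-f/2,\ f/2-n_2,\ f/2-n_1)$.
\end{proof}

\section{Linear systems of small degree on determinantal surfaces and curves}

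From now on we are in case (D). The determinant of a bad quotient may now involve $M$, and the purpose of this section is to exclude that. Up to and including Proposition \ref{surface}, we also allow $c=1$.

After a twist we assume $b_1\le\dots\le b_t=0$. We set $\beta_i=-b_i\ge0$, $\beta=\beta_1$ and $a=a_{t+c-1}$, and we put
\[
\ell=\sum_{j=1}^{t+c-1}a_j+\sum_{i=1}^t\beta_i,\qquad
\delta=\sum_{j=1}^{t}a_j+\sum_{i=1}^t\beta_i,\qquad
\tau=\sum_{j=1}^{t-1}a_j+\sum_{i=2}^t\beta_i .
\]
Thus $\delta$ is the least degree of a maximal minor, and $\tau$ is the least degree of a minor of size $t-1$. Define $\sigma_j$ and $m$ by
\[
\sum_j\sigma_jz^j=\frac{\prod_l(1+a_lz)}{\prod_i(1-\beta_iz)},\qquad m=\frac{\sigma_{c+1}}{\sigma_c},
\]
and define $\sigma_j'$ in the same way with the factor $1-\beta_1z$ omitted. Both $\sigma_j$ and $\sigma'_j$ are positive for $0\le j\le c+1$, and $\sigma_j'=\sigma_j-\beta\sigma_{j-1}$.

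Let $\xi$ be the tautological class on the bundle $\PP(G)$ of rank one quotients of $G$. The $j$-th column of $\varphi$ is an arbitrary section of the very ample class $\xi+a_jH$. If $X$ is general and $\dim X\le2$, the complete intersection of these divisors maps isomorphically onto $X$, and $\xi$ restricts to $M$. The push-forward of $\xi^{t-1+j}$ to $\PP^n$ is $H^j$ times the $j$-th complete symmetric function of the $\beta_i$. Hence
\begin{equation}\label{degrees}
M^i\cdot H^{\dim X-i}=\sigma_{c+i},\qquad\text{and in particular}\qquad\mu(\cM)=m .
\end{equation}

We begin with some estimates for these numbers. The monotonicity used in the proof is a discrete case of a theorem of Efron \cite{Ef}.

\begin{lemma}\label{numerical}
For $0\le j\le c+1$, set $g_j=(j+1)\sigma_{j+1}/\sigma_j$ and $g_j'=(j+1)\sigma'_{j+1}/\sigma'_j$. Then
\[
{\rm(i)}\ \ \tau\le g_c\le\ell+c\beta,\qquad{\rm(ii)}\ \ g_{c+1}\ge g_c-a,\qquad{\rm(iii)}\ \ g'_{c+1}\le g_c .
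\]
\end{lemma}

\begin{proof}
The number $\sigma_j$ is the sum of the monomials of degree $j$ in the $\beta_i$ and $a_l$ that are squarefree in the $a_l$. Choose such a monomial at random, with probability proportional to its value. Let $U_i(j)$ and $V_l(j)$ be the expected exponents of $\beta_i$ and $a_l$. Then $0\le V_l(j)\le1$ and $\sum_iU_i(j)+\sum_lV_l(j)=j$. Euler's formula for the homogeneous polynomial $\sigma_{j+1}$ reads
\begin{equation}\label{euler}
g_j=\sum_i\beta_i\bigl(1+U_i(j)\bigr)+\sum_la_l\bigl(1-V_l(j)\bigr).
\end{equation}
For $j=c$ the second sum is at least $a_1+\dots+a_{t-1}$, and (i) follows.

Let $\hat\sigma_j$ be defined as $\sigma_j$, but with the factor $1+a_lz$ omitted. Then
\[
U_i(j)=\sum_{s\ge1}\beta_i^s\,\frac{\sigma_{j-s}}{\sigma_j},\qquad
V_l(j)=\frac{a_l\hat\sigma_{j-1}}{\hat\sigma_j+a_l\hat\sigma_{j-1}} .
\]
The sequences $\sigma$ and $\hat\sigma$ are log-concave, being convolutions of log-concave sequences without internal zeros. Therefore $U_i(j)$ and $V_l(j)$ are non-decreasing in $j$. When $j$ increases by one their increments add up to 1, so \eqref{euler} gives
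\[
-a\le g_{j+1}-g_j\le\beta\qquad\text{for }0\le j\le c .
\]
This proves (ii). The same argument gives $g'_{j+1}-g'_j\le\beta$. Using $\sigma_j=\sum_{i\le j}\beta^{j-i}\sigma_i'$, we get
\[
(c+1)\sigma_{c+1}=\sum_{i=0}^c\beta^{c-i}\sigma'_i\bigl(g_i'+(c+1-i)\beta\bigr)\ \ge\ g'_{c+1}\,\sigma_c ,
\]
which is (iii).
\end{proof}

For $X$ general of dimension 1 or 2, let $Z\sim M-\beta H$ be the zero scheme of the section of $\cM(-\beta)$ given by the first summand of $G$. It is the standard determinantal scheme of codimension $c+1$ defined by $\varphi$ with its first row deleted. In particular, $\tau H-Z$ is effective.

\begin{lemma}\label{Z}
If $x<\tau$, then neither $xH-Z$ nor $xH-(\tau H-Z)$ is effective on $X$.
\end{lemma}

\begin{proof}
The variety $X$ is projectively normal, and the homogeneous ideal of $Z$ is generated by minors of size $t-1$. This gives the first assertion. By the Buchsbaum--Rim complex, the cokernel of $\varphi$ is a Cohen--Macaulay $R$-module of dimension at least 2, so it equals $\Hl^0_*(\cM)$. It vanishes in degrees smaller than $-\beta$, which gives the second assertion.
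\end{proof}

\begin{proposition}\label{surface}
Let $X\subset\PP^{c+2}$ be a very general determinantal surface, with $c\ge1$ and $\tau\ge c+3$. Then $\Pic(X)=\mathbb ZH\oplus\mathbb ZM$, and the intersection form is nondegenerate. Let $|L|$ be a nonempty linear system without fixed components, with $L\notin\mathbb ZH$. Then
\[
L\cdot D\ \ge\ \frac{\tau}{3(c+1)(c+2)}\,H\cdot D
\]
for every ample $\mathbb Q$-divisor $D$ such that $(D\cdot H)^2\le\frac32D^2H^2$.
\end{proposition}

\begin{proof}
By adjunction in $\PP(G)$, the class $K_X=(c-1)M+(\ell-c-3)H$ is effective. Recall the Noether--Lefschetz theorem in Moishezon's form \cite{Mo}: if $S$ is a very general member of a very ample linear system on a smooth projective threefold $T$ and $h^{2,0}(S)>h^{2,0}(T)$, then $\Pic(T)\cong\Pic(S)$. Together with the Lefschetz hyperplane theorem, it gives $\Pic(X)\cong\Pic(\PP(G))$.

Put $M_0=M-mH$, so that $M_0\cdot H=0$. By \eqref{degrees} we have $Z\cdot H=\sigma'_{c+1}$ and $Z\cdot M=\sigma'_{c+2}$. Set
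\[
z=m-\beta=\frac{Z\cdot H}{H^2},\qquad\eta=m-\frac{\sigma'_{c+2}}{\sigma'_{c+1}} .
\]
Then $0<z\le m$, and
\[
Z=M_0+zH,\qquad M_0^2=M_0\cdot Z=-\eta\,Z\cdot H=-\eta zH^2 .
\]
Lemma \ref{numerical} (iii) and (i) give
\begin{equation}\label{eta}
\eta\ \ge\ \frac m{c+2}\ \ge\ \frac\tau{(c+1)(c+2)} .
\end{equation}
In particular $M_0^2<0$, so the intersection form is nondegenerate.

Write $L=uH+vM_0$, where $u=L\cdot H/H^2$ and $v$ is a nonzero integer. The divisor $L$ is nef. We claim that
\begin{equation}\label{u}
u\ \ge\ \frac\tau{(c+1)(c+2)} .
\end{equation}

\noindent\underline{Case 1: $v\ge1$.} We have $0\le L\cdot Z=(u-v\eta)Z\cdot H$. So $u\ge\eta$, and we apply \eqref{eta}.

\noindent\underline{Case 2: $v\le-1$.} From $L^2\ge0$ we get $v^2\eta z\le u^2$. Hence $(vz)^2\le u^2z/\eta\le(c+2)u^2$. Now $L=xH+vZ$ with $x=u-vz\le(1+\sqrt{c+2})\,u$. The class $xH-Z=L+(-v-1)Z$ is effective, so $x\ge\tau$ by Lemma \ref{Z}. This gives \eqref{u}.

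Finally, decompose $L$ and $H$ into multiples of $D$ and classes orthogonal to $D$. Since $L$ and $H$ are nef, the Hodge index theorem and the Cauchy--Schwarz inequality give $D^2(L\cdot H)\le2(L\cdot D)(H\cdot D)$. By the hypothesis on $D$, this implies $L\cdot D\ge\frac u3H\cdot D$.
\end{proof}

We pass to curves by the method that Lazarsfeld used to bound the gonality of complete intersections \cite{La}. For the gonality of general ACM curves in $\PP^3$, see \cite{HS}.

\begin{proposition}\label{curve}
Let $X\subset\PP^{c+1}$ be a very general determinantal curve, with $c\ge2$ and $\tau\ge8c^5$. Let $A$ be a nontrivial globally generated line bundle on $X$ with $\deg A\le\frac{c^2}2\deg X$. Then
\[
A\cong\cO_X(xH-B),\qquad\text{where }\ 1\le x\le c^2,\quad B\ge0,\quad\deg B\le\tfrac18\deg X .
\]
In particular, no effective divisor of degree less than $\frac78\deg X$ moves in a pencil.
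\end{proposition}

\begin{proof}
Deleting the last column gives a very general determinantal surface $Y\subset\PP^{c+1}$ of codimension $c-1$, with the same $\tau$. The curve $X$ is a divisor on $Y$ of class $D=M+aH$, which is ample. All intersection numbers below are taken on $Y$.

Let $m_Y=M\cdot H/H^2$. Lemma \ref{numerical} (i) and (ii), applied to $Y$, give $m_Y\ge\tau/c\ge8c^4$ and $(c+1)M^2\ge(cm_Y-a)M\cdot H$. Therefore
\[
\deg X=D\cdot H=(m_Y+a)H^2\ge8c^4H^2,\qquad D^2\ge\frac c{c+1}(m_Y+a)^2H^2 .
\]
So $(D\cdot H)^2\le\frac32D^2H^2$, and $D^2\ge\frac{16}3c^4\deg X>4\deg A$.

Choose two sections $\theta_1,\theta_2$ generating $A$, and let $\cE$ be the kernel of the resulting surjection $\cO_Y^2\to A$. It is a rank 2 bundle with $c_1=-D$ and $c_2=\deg A$. Since $c_1^2>4c_2$, Bogomolov's inequality (\cite{HL}; Theorem 3.4.1) shows that $\cE$ is unstable with respect to $D$. So there is a saturated subsheaf $\cO_Y(-\Delta)\subset\cE$ with
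\[
\Delta\cdot D<\tfrac12D^2,\qquad\Delta\cdot(D-\Delta)\le\deg A .
\]
The inclusion in $\cO_Y^2$ is a pair of sections $(f_1,f_2)$ of $\cO_Y(\Delta)$, so $\Delta$ is effective. The Hodge index theorem gives $\Delta^2\le(\Delta\cdot D)^2/D^2\le\frac12\Delta\cdot D$. Hence $\Delta\cdot D\le2\deg A$.

Divide $f_1$ and $f_2$ by their common divisor. This divisor does not contain $X$, because $\Delta\cdot D<D^2$. We obtain two sections of a line bundle $\cO_Y(L)$, with finitely many common zeros, and
\[
L\cdot D\le2\deg A\le c^2H\cdot D .
\]
Since $c^2<\tau/(3c(c+1))$, Proposition \ref{surface} gives $L=xH$ with $x\le c^2$.

On $X$ the pair still lies in the kernel of $\cO_X^2\to A$. So it equals $\gamma\cdot(\theta_2,-\theta_1)$ for a nonzero section $\gamma$ of $A^{-1}(x)$. The divisor $B$ of $\gamma$ is a subscheme of the common zero scheme of the pair on $Y$. Thus $\deg B\le x^2H^2\le\frac18\deg X$. Finally, $x\ge1$ because $\deg A>0$.
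\end{proof}

The divisor $B$ need not be zero, as projection from a point of $X$ shows. We now prove that it is zero when $A$ is defined over the whole family.

\begin{lemma}\label{multisection}
Assume $n=c+1\ge3$ and $\tau\ge8c^5$. Let $\cB$ be a line bundle on $\cX$ whose restriction to a very general fibre $X$ is $\cO_X(B)$, where $B\ge0$ and $\deg B\le\frac18\deg X$. If $xH-B$ is effective for some $x\le c^2$, then $B=0$.
\end{lemma}

\begin{proof}
By Proposition \ref{curve} we have $h^0(\cO_X(B))=1$. By semicontinuity, $p_*\cB$ is free of rank one over a principal open subset of $W$. Clearing denominators, we get a section $\gamma$ of $\cB$ on $\cX$ that cuts out $B$ on very general fibres.

\vskip 1mm
\noindent{\bf Claim:} Each component of the divisor of $\gamma$ that dominates $W$ is the pull-back of a prime divisor on $\Sigma$.

\vskip 1mm
\noindent{\bf Proof of the Claim:} Since $\cB$ comes from $\Sigma$, we can differentiate $\gamma$ along the fibres of $q$ and obtain $d\gamma:T_q\to\cB$. Restrict it to a very general $X$ and to one summand $\cS_d$ of \eqref{tangent}. If this restriction is nonzero, its image is $\cO_X(B-B_1)$, where $B_1\ge0$ is the divisor along which it vanishes.

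The bundle $\cS_d(1)$ is globally generated, hence so is $\cO_X(H+B-B_1)$. The latter has degree at most $\frac98\deg X$, and it is nontrivial by Lemma \ref{lift} with $s=1$. By Proposition \ref{curve} it equals $\cO_X(x'H-B_2)$, with $B_2\ge0$ and $\deg B_2\le\frac18\deg X$. Comparing degrees gives $x'=1$. So $B_1\sim B+B_2$. This divisor has degree at most $\frac14\deg X$ and does not move. Hence $B_1=B+B_2\ge B$.

Thus $d\gamma$ vanishes along each component dominating $W$ to at least the same order as $\gamma$. Let $f$ be a local equation of such a component. Since the characteristic is zero, we get $\partial f\in(f)$ for every vector field $\partial$ tangent to the fibres of $q$. By generic smoothness the component cannot dominate $\Sigma$. It is then the pull-back of a prime divisor, and the Claim is proved.

\vskip 1mm
So $B$ is the pull-back of an effective divisor $E$ on $\Sigma$. Consider the normal graded ring $S=R[y_{ij}]/I_t(y)$, with $\deg y_{ij}=a_j-b_i$. The pull-back of $\Sigma$ to $\mathbb A^{n+1}\setminus\{0\}$ is open in $\operatorname{Spec}S$, with complement of codimension at least 2. So $E$ corresponds to a homogeneous effective divisor on $\operatorname{Spec}S$.

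Let $\mathfrak p$ (resp.\ $\mathfrak q$) be the prime ideal generated by the minors of size $t-1$ of the last $t-1$ rows (resp.\ the first $t-1$ columns). We use three facts from \cite{BV}; Chapters 8 and 9. The class group of $S$ is generated by $\mathfrak p$. The minor common to $\mathfrak p$ and $\mathfrak q$, which has degree $\tau$, has divisor $\mathfrak p+\mathfrak q$. The symbolic and ordinary powers of $\mathfrak p$ coincide, and so do those of $\mathfrak q$.

It follows that, for some $v\ge0$, either $E+v\mathfrak q$ or $E+v\mathfrak p$ is the divisor of a homogeneous element of $\mathfrak q^v$ or $\mathfrak p^v$, respectively. This element has degree $v\tau+y$ with $y\ge0$. Since $\mathfrak p$ pulls back to $Z$, we get
\[
B\sim yH+vZ\qquad\text{or}\qquad B\sim yH+v(\tau H-Z).
\]
As $xH-B$ is effective and $x<\tau$, Lemma \ref{Z} forces $v=0$. Then $y=0$, because $\deg B<\deg X$.
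\end{proof}

\section{The $\mu$-(semi)stability of the normal sheaf of a standard determinantal variety}

We keep the notation of Section 5. The next theorem answers Problem \ref{pb} for maximal minors.

\begin{theorem}\label{main}
Let $X\subset\PP^n$ be defined by the maximal minors of a general $t\times(t+c-1)$ matrix with entries of degree $a_j-b_i>0$, where $t\ge2$ and $n>c\ge2$. Assume that all minors of size $t-1$ have degree at least $8c^5$. If $c\ge5$, assume also that no entry is linear. Then:
\begin{itemize}
\item[(1)] The slope sequence of $\cN_X$ is $\lambda(\delta,\ m+a_{t+1},\ \dots,\ m+a_{t+c-1})$.
\item[(2)] Every term of the Harder--Narasimhan filtration of $\cN_X^*$ is the saturation of the subsheaf generated by the elements of $I(X)$ of degree at most some integer.
\item[(3)] $\cN_X$ is $\mu$-semistable if and only if $m+c\,a_{t+c-1}\le\ell$.
\item[(4)] If $\dim X\ge2$, then $\cN_X$ is $\mu$-stable if and only if $m+c\,a_{t+c-1}<\ell$.
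\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{kappa} and the hypothesis on linear entries, $\kappa_{d_\nu}>c^2/4$ for all $\nu$ and all $n>c$. Also $\delta>c^2/4$. So Lemma \ref{lift} applies for $1\le s\le c^2/4$. It shows that, on a general curve or surface $X$,
\begin{equation}\label{notmultiple}
\text{the determinant of a bad quotient is not a power of }\cO_X(1).
\end{equation}

Take $n=c+1$ and suppose that $\cQ$ is a bad quotient. On a very general $X$, the line bundle $A=\det(\cQ(1))|_X$ is globally generated of degree less than $\frac{c^2}4\deg X$. It is nontrivial by \eqref{notmultiple}. Proposition \ref{curve} gives $A\cong\cO_X(xH-B)$. Here $x=\lceil\deg A/\deg X\rceil$ does not depend on $X$. We apply Lemma \ref{multisection} to $\cB=\cO(x)\otimes\det(\cQ(1))^{-1}$ and obtain $B=0$. This contradicts \eqref{notmultiple}. So there are no bad quotients, and Corollary \ref{HN} holds for all $n>c$.

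(1) We have $c_1(\cK)=M-\ell H$, so \eqref{columns} gives $\mu(\cK_1)=m-\delta$. The assertion follows from Corollary \ref{HN}, since $\cN_X\cong\cK^*\otimes\cM$ and $\mu(\cM)=m$.

(2) A proper nonzero term has the form $\cK_j\otimes\cM^{-1}$ with $a_{t+j-1}<a_{t+j}$. At a point where $\varphi$ has rank $t-1$, the differential of a maximal minor is given by the adjugate of the corresponding submatrix. As an element of $\cK\otimes\cM^{-1}$, it involves only the columns of that submatrix. The minors of degree at most $\delta-a_t+a_{t+j-1}$ use only the first $t+j-1$ columns, so their differentials lie in $\cK_j\otimes\cM^{-1}$. Among them are the $j$ minors with columns $1,\dots,t-1,i$ for $t\le i\le t+j-1$, whose differentials are independent at a general point. This proves (2).

(3) The entries of the sequence in (1) add up to $\ell+(c-1)m$. Now apply \eqref{constant}.

(4) If $m+c\,a_{t+c-1}\ge\ell$, then $\mu(\cK_{c-1})\ge\mu(\cK)$ and $\cN_X$ is not $\mu$-stable. Assume the strict inequality. Then $\mu(\cK_j)<\mu(\cK)$ for $0<j<c$. By restriction to linear sections and openness of stability, it is enough to prove that $\cK$ is $\mu$-stable on a very general surface $X$.

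Choose a rational $\epsilon>0$ so small that both classes $H'=H\pm\epsilon M$ have the following properties: $H'$ is ample, $(H'\cdot H)^2\le\frac32H'^2H^2$, and each $\cK_j$ with $0<j<c$ has smaller $H'$-slope than $\cK$. Let $\cQ$ be a bad quotient for $H'$. The sheaf $\cQ(1)|_X$ is torsion-free and globally generated, so its first Chern class $L$ is effective without fixed components. Moreover,
\[
L\cdot H'<\frac{c^2}4H\cdot H'<\frac\tau{3(c+1)(c+2)}H\cdot H' .
\]
By Proposition \ref{surface} we have $L\in\mathbb ZH$, contradicting \eqref{notmultiple}. Proposition \ref{descent} now shows that $\cK$ is semistable for both $H+\epsilon M$ and $H-\epsilon M$.

Suppose that $\cF\subset\cK$ has rank $j$ with $0<j<c$, and that $\mu(\cF)\ge\mu(\cK)$. Put $\zeta=c\,c_1(\cF)-j\,c_1(\cK)$. Then $\zeta\cdot H\ge0$ and $\zeta\cdot(H\pm\epsilon M)\le0$. So $\zeta\cdot H=\zeta\cdot M=0$, and $\zeta=0$ by Proposition \ref{surface}. But $c_1(\cK)=M-\ell H$, so the coefficient of $M$ in $\zeta$ is congruent to $-j$ modulo $c$. This contradiction finishes the proof.
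\end{proof}

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, suppose that all entries have degree at most $d$ and that $\ell>(c+1)d$. Then $\cN_X$ is $\mu$-semistable, and it is $\mu$-stable if $\dim X\ge2$.
\end{corollary}

\begin{proof}
We have $a+\beta\le d$. By Lemma \ref{numerical} (i),
\[
(c+1)(m+ca)\le\ell+c\beta+c(c+1)a\le\ell+c(c+1)d<(c+1)\ell .\qedhere
\]
\end{proof}

\begin{example}
(1) Take a general $2\times(c+1)$ matrix whose $j$-th column has entries of degree $a_j$, with $8c^5\le a_1\le\dots\le a_{c+1}$. Then $\cN_X$ is $\mu$-semistable if and only if
\[
\Bigl(\frac1{a_1}+\dots+\frac1{a_{c+1}}\Bigr)^{-1}+(c-1)a_{c+1}\le a_1+\dots+a_c .
\]

(2) For a curve of degree $d$ and genus $g$ in $\PP^3$, the inequality in Theorem \ref{main} (3) says that $\mu(\cN_X)\le\delta$, that is, $g\le d(\delta-2)+1$. This is the bound in Hartshorne's conjecture on the normal bundle of a general space curve (see \cite{El2}). Theorem \ref{main} identifies its analogue in higher codimension.
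\end{example}

We end with the case of equal degrees, where the theorem of Kleppe and Mir\'o-Roig can be transported directly. The argument pairs a pure resolution with a supernatural bundle, as Eisenbud and Schreyer do in \cite{ES}. For related connections between supernatural bundles and Harder--Narasimhan polygons, see \cite{AC}.

\begin{proposition}\label{equal}
Let $X\subset\PP^n$ be any smooth standard determinantal variety of positive dimension and codimension $c\ge2$ whose entries all have the same degree $d$. Then $\cN_X$ is $\mu$-semistable.
\end{proposition}

\begin{proof}
We may assume that $t\ge2$ and that $X$ is a curve in $\PP^{c+1}$. Since $X$ is smooth, the matrix has rank exactly $t-1$ along $X$. For a matrix of indeterminates, with ideal of maximal minors $I$ and cokernel $C$, the module $\Hom(I/I^2,S_{c-2}C)$ has a linear free resolution of length $c$ (\cite{KM}; Section 3). Substitute the entries of our matrix. The resulting complex of length $c$ is exact outside a subset of codimension $c$, so it is acyclic. We get a resolution
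\[
0\to\cO(-cd)^{\oplus}\to\dots\to\cO(-d)^{\oplus}\to\cO^{\oplus}\to\cE\to0,
\]
where $\cE$ is the twist of $\cN_X$ by a line bundle.

By \cite{ES}; Theorem 6.1, there is a nonzero vector bundle $\mathcal U$ on $\PP^{c+1}$ such that $\mathcal U(-jd)$ has no cohomology for $0\le j\le c$. Then $\cE\otimes\mathcal U$ has no cohomology. A subsheaf $\cF\subset\cE$ of larger slope would satisfy $\chi(\cF\otimes\mathcal U)>0$ by Riemann--Roch. It would thus give a nonzero section of $\cE\otimes\mathcal U$, which is impossible.
\end{proof}

\end{document}
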